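\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\apprsim}{\overset{.}{\sim}}

\begin{document}
\title{\bf A Short Proof of the Limit Theorem for\\
Rerandomization and Regression Adjustment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Covariates can enter a randomized experiment twice, through rerandomization and
through regression adjustment. Li and Ding found the asymptotic distribution of
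the adjusted estimator under rerandomization, with arbitrary covariate sets for
the designer and the analyzer. Their proof rests on an earlier limit theorem for
rerandomization, which in turn rests on a finite population central limit
theorem. We give a direct proof under the same assumptions. It has two parts:
(a) one identity for pairs of units gives both the variance of a linear
statistic and a Gaussian approximation to its characteristic function, and (b)
in suitable coordinates, the estimator is a sum of two terms and the balance
criterion is a ball. No central limit theorem is assumed, even for independent
variables. The same coordinates yield short proofs of the optimality of Lin's
estimator and of the validity of the Huber--White standard error.
\end{abstract}

\section{Introduction}

Since \citet{fisher1935}, experimenters have had two remedies for chance
imbalance in covariates. They can restrict the randomization, or they can
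correct the estimator afterwards. \citet{morgan2012} developed the first remedy
into rerandomization, which redraws the allocation until the two groups are
close in Mahalanobis distance. \citet{lin2013} answered the objections of
\citet{freedman2008} to the second by fitting a separate regression in each
group. \citet{li2020} analyzed the two together. Their central result, stated in
two forms as their Theorems 1 and 2, is that every linearly adjusted estimator
behaves asymptotically like a Gaussian variable plus an independent truncated
Gaussian variable. Their conclusions on precision and coverage build on it.

The original proof is a reduction to Theorem 1 of \citet{li2018}. That theorem
uses the vector central limit theorem of \citet{li2017}, which comes from the
theory of rank statistics \citep{fraser1956}, and then conditions, decomposes
and rotates a correlated Gaussian vector. \citet{wang2022} took another route.
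They wrote the differences in means as a sum over one simple random sample, and
combined the coupling of \citet{hajek1960} with a multivariate Berry--Esseen
bound, which also allows shrinking thresholds and growing dimension. For a fixed
threshold and dimension, the shortest argument that we can assemble from this
literature uses their representation, the covariance formula for simple random
sampling, H\'ajek's coupling with its error estimate, and the Lindeberg--Feller
theorem, followed by the Gaussian steps of \citet{li2018}. We ask how much of
this is needed.

First, where does Gaussianity come from? We will obtain it from a single
identity, which compares treating unit $j$ instead of unit $k$ with the reverse.
Applied to a linear function, the identity gives the variance. Applied to an
exponential, it gives the Gaussian approximation. The identity is the zero-bias
identity for simple random sampling of \citet{goldstein1997}, a form of the
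method of \citet{stein1972}. Using such identities to differentiate a
characteristic function is due to \citet{tikhomirov1980}, and \citet{roos2020}
obtained finer bounds in this way for general permutation statistics. A crude
bound is enough here, and a random ordering of the units proves it in a few
lines.

Second, where does the truncated Gaussian come from? We will start from the
representation of \citet{wang2022} and choose orthonormal coordinates in the
finite population, before taking any limit. The limit then appears directly in
its final form. Its two coefficients are the lengths of the projections of one
vector onto the design covariates and onto their orthogonal complement. This is
the geometric picture of \citet{li2018}, carried out in $\mathbb{R}^n$.

Third, does the simplification extend to the statistical conclusions? It does.
The optimality results become applications of Pythagoras' theorem, and the
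Huber--White result becomes a bound on least squares weights.

Section \ref{sec:frame} sets up the problem. Section \ref{sec:main} states the
main theorem. Sections \ref{sec:opt} and \ref{sec:est} give its consequences for
the sampling precision and the estimated precision. Section \ref{sec:disc}
concludes. The Supplementary Material gives the proofs, and Appendix
\ref{app:main} alone proves the main theorem.

\section{Framework and notation}\label{sec:frame}

Unit $i=1,\ldots,n$ has fixed potential outcomes $Y_i(1)$ and $Y_i(0)$, with
population means $\bar Y(1)$ and $\bar Y(0)$. The target is the mean $\tau$ of
the effects $\tau_i=Y_i(1)-Y_i(0)$. A completely randomized experiment (CRE)
treats a uniformly chosen set of $n_1$ units and leaves $n_0=n-n_1$ controls,
where $1\le n_1\le n-1$. Put $r_z=n_z/n$, let $\bm Z=(Z_1,\ldots,Z_n)'$ be the
vector of treatment indicators, and let $Y_i=Y_i(Z_i)$. The symbols $\Pr$, $\E$,
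$\Var$ and $\Cov$ refer to the CRE when applied to functions of $\bm Z$.

\subsection{Adjustment by the analyzer}

The analyzer has covariates $\bm w_i\in\mathbb{R}^J$ with population mean zero.
For coefficients $\bm\beta=(\bm\beta_1,\bm\beta_0)$, put
$Y_i(z;\bm\beta_z)=Y_i(z)-\bm\beta_z'\bm w_i$ and
$\tau_i(\bm\beta)=Y_i(1;\bm\beta_1)-Y_i(0;\bm\beta_0)$. The adjusted estimator
is
\[
\hat\tau(\bm\beta)
=\frac1{n_1}\sum_{i=1}^n Z_iY_i(1;\bm\beta_1)
-\frac1{n_0}\sum_{i=1}^n(1-Z_i)Y_i(0;\bm\beta_0)
=\hat\tau-\bm\gamma'\hat{\bm\tau}_{\bm w},
\qquad \bm\gamma=r_0\bm\beta_1+r_1\bm\beta_0,
\]
where $\hat\tau$ and $\hat{\bm\tau}_{\bm w}$ are the treated-minus-control
differences in means of $Y$ and $\bm w$. As in \citet{li2020}, $\bm\beta$ is
nonrandom and may vary with $n$, provided that it has a finite limit. Section
\ref{sec:est} treats estimated coefficients.

\subsection{Rerandomization by the designer}

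The designer has covariates $\bm x_i\in\mathbb{R}^K$ with population mean zero
and difference in means $\hat{\bm\tau}_{\bm x}$. We assume no relation between
$\bm x$ and $\bm w$. For a fixed $a\in(0,\infty]$, rerandomization using the
Mahalanobis distance (ReM) is the CRE conditioned on the event
\[
\mathcal M=\{M\le a\},\qquad
M=\hat{\bm\tau}_{\bm x}'\{\Cov(\hat{\bm\tau}_{\bm x})\}^{-1}\hat{\bm\tau}_{\bm x}.
\]
Let $\bm D\sim\mathcal N(\bm 0,\bm I_K)$, let $L_{K,a}$ have the law of $D_1$
given $\|\bm D\|^2\le a$, and let $\varepsilon\sim\mathcal N(0,1)$ be
independent of both. We write $\apprsim$ between two sequences of distributions
that have a common weak limit.

\section{Sampling distribution of the adjusted estimator}\label{sec:main}

\subsection{Population quantities and the regularity condition}

We write $S^2_A$ and $\bm S_{A,B}$ for finite population variances and
covariances, with divisor $n-1$. We write $S^2_{A\mid\bm x}$ and
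$S^2_{A\setminus\bm x}$ for the variances of the least squares fit of $A$ on
$\bm x$ and of its residual, and similarly with $\bm w$. The following is
Condition 1 of \citet{li2020}.

\begin{condition}\label{con}
The dimensions $K$ and $J$ are fixed. As $n\to\infty$, for $z=0,1$:
\begin{itemize}
\item[(i)] $r_z$ converges to a positive number;
\item[(ii)] $S^2_{Y(z)}$, $S^2_\tau$, $\bm S_{Y(z),\bm x}$, $\bm S_{Y(z),\bm w}$
and $\bm S_{\bm x,\bm w}$ converge, and $\bm S^2_{\bm x}$ and $\bm S^2_{\bm w}$
converge to nonsingular matrices;
\item[(iii)] $\max_i\{|Y_i(z)-\bar Y(z)|+\|\bm x_i\|+\|\bm w_i\|\}=o(n^{1/2})$.
\end{itemize}
\end{condition}

\citet{li2020} describe the limit through $V_{\tau\tau}(\bm\beta)$ and
$R^2_{\tau,\bm x}(\bm\beta)$, defined by
\begin{align*}
V_{\tau\tau}(\bm\beta)
&=r_1^{-1}S^2_{Y(1;\bm\beta_1)}+r_0^{-1}S^2_{Y(0;\bm\beta_0)}-S^2_{\tau(\bm\beta)},\\
V_{\tau\tau}(\bm\beta)R^2_{\tau,\bm x}(\bm\beta)
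&=r_1^{-1}S^2_{Y(1;\bm\beta_1)\mid\bm x}+r_0^{-1}S^2_{Y(0;\bm\beta_0)\mid\bm x}
-S^2_{\tau(\bm\beta)\mid\bm x}.
\end{align*}
We omit the argument when $\bm\beta=\bm0$, and define $R^2_{\tau,\bm w}$ by
replacing $\bm x$ with $\bm w$. For their second description, split each of
$\hat\tau$ and $\hat{\bm\tau}_{\bm w}$ into its linear projection on
$\hat{\bm\tau}_{\bm x}$ under the CRE and a residual. Regressing the first
projection on the second gives a coefficient $\tilde{\bm\gamma}_\proj$ and a
squared multiple correlation $R^2_\proj$. Regressing the first residual on the
second gives $\tilde{\bm\gamma}_\res$ and $R^2_\res$. If a coefficient is not
unique, any choice will do. An $R^2$ with zero denominator is taken to be zero.

\subsection{Linear statistics under the CRE}

Call $\bm c\in\mathbb{R}^n$ centered if its entries sum to zero. Put
\[
p=\frac{n_1n_0}{n(n-1)},\qquad \bm\xi=p^{-1/2}\bm Z .
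\]
The next result says that, in centered directions with small entries, $\bm\xi$
acts like a standard Gaussian vector. It needs no regularity condition.

\begin{proposition}\label{prop}
For every centered $\bm c$, the variable $\bm c'\bm\xi$ has mean zero and
variance $\|\bm c\|^2$, and
\[
\bigl|\E\exp(\ii\,\bm c'\bm\xi)-\exp(-\|\bm c\|^2/2)\bigr|
\le 4p^{-1/2}\|\bm c\|_\infty .
\]
\end{proposition}

All our statistics have this form. Let $m=\{(n-1)r_1r_0\}^{1/2}$. Let $\bm X$
and $\bm W$ be the matrices with rows $\bm x_i'/m$ and $\bm w_i'/m$, and define
the centered vectors $\bm y$ and $\bm u$ by
\[
y_i=m^{-1}\bigl[r_0\{Y_i(1)-\bar Y(1)\}+r_1\{Y_i(0)-\bar Y(0)\}\bigr],
\qquad \bm u=\bm y-\bm W\bm\gamma .
\]
For centered $\bm v_1$ and $\bm v_0$, the treated mean of $\bm v_1$ minus the
control mean of $\bm v_0$ equals $(r_0\bm v_1+r_1\bm v_0)'\bm Z/(nr_1r_0)$.
Because $mp^{1/2}=n^{1/2}r_1r_0$, it follows that
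\begin{equation}\label{eq:lin}
n^{1/2}\{\hat\tau(\bm\beta)-\tau\}=\bm u'\bm\xi,\qquad
n^{1/2}\hat{\bm\tau}_{\bm x}=\bm X'\bm\xi,\qquad
n^{1/2}\hat{\bm\tau}_{\bm w}=\bm W'\bm\xi .
\end{equation}
Let $\bm P=\bm X(\bm X'\bm X)^{-1}\bm X'$ be the orthogonal projection onto
$\col(\bm X)$, and let $\bm Q=\bm I_n-\bm P$. Proposition \ref{prop} gives
$\Cov(\bm X'\bm\xi)=\bm X'\bm X$, so that
\begin{equation}\label{eq:M}
M=\|\bm P\bm\xi\|^2 .
\end{equation}

\subsection{The limit under ReM}

\begin{theorem}[\citealp{li2020}, Theorems 1 and 2]\label{thm}
Under Condition \ref{con}, $\Pr(\mathcal M)\to\Pr(\chi^2_K\le a)>0$ and
\begin{equation}\label{eq:main}
n^{1/2}\{\hat\tau(\bm\beta)-\tau\}\mid\mathcal M
\ \apprsim\ \|\bm Q\bm u\|\,\varepsilon+\|\bm P\bm u\|\,L_{K,a}.
\end{equation}
The coefficients satisfy
\begin{equation}\label{eq:form1}
\|\bm Q\bm u\|^2=V_{\tau\tau}(\bm\beta)\{1-R^2_{\tau,\bm x}(\bm\beta)\},\qquad
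\|\bm P\bm u\|^2=V_{\tau\tau}(\bm\beta)R^2_{\tau,\bm x}(\bm\beta),
\end{equation}
and also
\begin{equation}\label{eq:form2}
\begin{aligned}
\|\bm Q\bm u\|^2&=V_{\tau\tau}(1-R^2_{\tau,\bm x})(1-R^2_\res)
+(r_1r_0)^{-1}(\bm\gamma-\tilde{\bm\gamma}_\res)'
\bm S^2_{\bm w\setminus\bm x}(\bm\gamma-\tilde{\bm\gamma}_\res),\\
\|\bm P\bm u\|^2&=V_{\tau\tau}R^2_{\tau,\bm x}(1-R^2_\proj)
+(r_1r_0)^{-1}(\bm\gamma-\tilde{\bm\gamma}_\proj)'
\bm S^2_{\bm w\mid\bm x}(\bm\gamma-\tilde{\bm\gamma}_\proj).
\end{aligned}
\end{equation}
\end{theorem}

Either coefficient may tend to zero, and $\bm x$ and $\bm w$ may overlap in any
way. Taking $\bm\beta=\bm0$ gives Theorem 1 of \citet{li2018}. Taking $a=\infty$
gives the limit $\|\bm u\|\varepsilon$ under the CRE. If the designer has no
covariates, then $\bm P=\bm0$, and the statement and proof hold with the terms
involving $\bm D$ and $L_{K,a}$ deleted.

\section{Optimal adjustment in terms of the sampling precision}\label{sec:opt}

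Write $A\succeq B$, and call $A$ at least as concentrated as $B$, if
$\Pr(|A|\le b)\ge\Pr(|B|\le b)$ for all $b\ge0$. For symmetric variables, this
orders the variances and all central quantile ranges. We always compare
estimators through their weak limits after centering at $\tau$ and scaling by
$n^{1/2}$.

Let $\bm H$ be the orthogonal projection onto $\col(\bm W)$, and put
\[
\tilde{\bm\beta}_z=(\bm S^2_{\bm w})^{-1}\bm S_{\bm w,Y(z)},\qquad
\tilde{\bm\gamma}=r_0\tilde{\bm\beta}_1+r_1\tilde{\bm\beta}_0,\qquad
\bm e=\bm y-\bm W\tilde{\bm\gamma}.
\]
Least squares is linear in the response, so $\bm e=\bm y-\bm H\bm y$.

\begin{corollary}\label{cor:opt}
Assume Condition \ref{con}.
\begin{itemize}
\item[(a)] Every $\hat\tau(\bm\beta)$ is at least as concentrated under ReM as
under the CRE.
\item[(b)] If $\bm P\bm H=\bm H\bm P$ for all $n$, then
$\bm\gamma=\tilde{\bm\gamma}$ gives a most concentrated adjusted estimator under
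ReM. This includes the two nested cases, in which the optimal limits are
\[
\begin{cases}
\{V_{\tau\tau}(1-R^2_{\tau,\bm w})\}^{1/2}\varepsilon
&\text{if }\col(\bm X)\subseteq\col(\bm W),\\[2pt]
V_{\tau\tau}^{1/2}\bigl\{(1-R^2_{\tau,\bm x})^{1/2}\varepsilon
+(R^2_{\tau,\bm x}-R^2_{\tau,\bm w})^{1/2}L_{K,a}\bigr\}
&\text{if }\col(\bm W)\subseteq\col(\bm X).
\end{cases}
\]
\end{itemize}
\end{corollary}

The nested cases are Theorems 3 and 4 of \citet{li2020}. For general covariates,
their Theorem 5 compares $\|\bm Q\bm e\|^2$ with $\|\bm Q\bm y\|^2$. By
\eqref{eq:form1}, these equal
$V_{\tau\tau}(1-R^2_{\tau,\bm w})\{1-R^2_{\tau,\bm x}(\tilde{\bm\beta})\}$ and
$V_{\tau\tau}(1-R^2_{\tau,\bm x})$.

\section{Estimated precision and the Huber--White variance}\label{sec:est}

Let a lower-case $s$ denote the within-arm sample version of a population
quantity $S$. Put
$\bm d_{\bm w}=\bm s_{\bm w,Y(1;\bm\beta_1)}-\bm s_{\bm w,Y(0;\bm\beta_0)}$, and
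define $\bm d_{\bm x}$ in the same way. \citet{li2020} use the estimators
\begin{align*}
\hat V(\bm\beta)&=r_1^{-1}s^2_{Y(1;\bm\beta_1)}+r_0^{-1}s^2_{Y(0;\bm\beta_0)}
-\bm d_{\bm w}'(\bm S^2_{\bm w})^{-1}\bm d_{\bm w},\\
\hat C(\bm\beta)&=r_1^{-1}s^2_{Y(1;\bm\beta_1)\mid\bm x}
+r_0^{-1}s^2_{Y(0;\bm\beta_0)\mid\bm x}
-\bm d_{\bm x}'(\bm S^2_{\bm x})^{-1}\bm d_{\bm x}.
\end{align*}
An analyzer who knows the design includes $\bm x$ in $\bm w$, and estimates the
distribution \eqref{eq:main} by
$(\hat V-\hat C)^{1/2}\varepsilon+\hat C^{1/2}L_{K,a}$. Any other analyzer uses
$\hat V^{1/2}\varepsilon$. Negative numbers under a square root are replaced by
zero.

Let $\hat{\bm\beta}_z$ be the least squares slope of $Y$ on $\bm w$ in arm $z$.
Then $\hat\tau(\hat{\bm\beta})$ is the estimator of \citet{lin2013}, the
coefficient of $Z$ in the regression of $Y$ on $(1,Z,\bm w,Z\bm w)$. Let
$\hat V_{\rm HW}$ be $n$ times its Huber--White variance estimator.

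\begin{corollary}\label{cor:est}
Assume Condition \ref{con} and ReM.
\begin{itemize}
\item[(a)] $\hat V(\bm\beta)=\|\bm u\|^2+S^2_{\tau\setminus\bm w}+o_P(1)$ and
$\hat C(\bm\beta)=\|\bm P\bm u\|^2+o_P(1)$.
\item[(b)] For either analyzer, the limit of the estimated distribution is no
more concentrated than the true limit, and at least as concentrated as it would
be under the CRE. It is most concentrated at $\bm\gamma=\tilde{\bm\gamma}$,
where it is the limit of
$\{V_{\tau\tau}(1-R^2_{\tau,\bm w})+S^2_{\tau\setminus\bm w}\}^{1/2}\varepsilon$.
\item[(c)] Replacing $\tilde{\bm\beta}$ by $\hat{\bm\beta}$ changes neither the
true limit nor the estimated one, and
$\hat V_{\rm HW}-\hat V(\hat{\bm\beta})=o_P(1)$.
\end{itemize}
\end{corollary}

This recovers Theorems 6--8 and Proposition 3 of \citet{li2020}. Together with
Corollary \ref{cor:opt}, it gives their two overall conclusions. Rerandomization
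costs nothing in either kind of precision, and Lin's adjustment costs nothing in
estimated precision.

\section{Discussion}\label{sec:disc}

The theorem is Li and Ding's, and the identity behind Proposition \ref{prop} is
known. Our contribution is the short path from one to the other. It needs no
limit theorem for rank statistics, no comparison with Bernoulli sampling, no
Lindeberg--Feller theorem, and no separate covariance calculation. The potential
outcomes enter the limit only through the vector $\bm y$, and this is why the
later results reduce to Euclidean geometry.

We have kept $a$, $K$ and $J$ fixed, as \citet{li2020} do. If the acceptance
probability tends to zero, weak convergence no longer controls the conditional
law, and one needs quantitative bounds such as those of \citet{wang2022}.

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{A\arabic{section}}
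\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}
\begin{center}\bf\Large Supplementary Material\end{center}

Appendix \ref{app:main} proves Proposition \ref{prop} and Theorem \ref{thm}.
Appendices \ref{app:opt} and \ref{app:est} prove the corollaries, and play no
part in the proof of the theorem.

We use two textbook facts on weak convergence, written $\Rightarrow$
\citep[Section 29]{billingsley1995}. L\'evy's continuity theorem says that
$\bm U_n\Rightarrow\bm U$ if the characteristic functions converge pointwise.
The mapping theorem says that if $\bm U_n\Rightarrow\bm U$ and a measurable $g$
is almost surely continuous at $\bm U$, then $g(\bm U_n)\Rightarrow g(\bm U)$,
and $\E g(\bm U_n)\to\E g(\bm U)$ when $g$ is bounded.

\section{The sampling distribution}\label{app:main}

\begin{proof}[\bf Proof of Proposition \ref{prop}]
Put $T=\bm c'\bm Z$, $\sigma^2=p\|\bm c\|^2$ and $\delta=\|\bm c\|_\infty$.
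After rescaling $\bm c$, we must show that $\E T=0$, $\E T^2=\sigma^2$ and
$|\E e^{\ii T}-e^{-\sigma^2/2}|\le4\delta$.

List the units in uniformly random order, and treat the first $n_1$. For
$j\ne k$, strike $j$ and $k$ from the list, and let $T_{jk}=T_{kj}$ be the sum
of $\bm c$ over the first $n_1-1$ units that remain. The sums $T$ and $T_{jk}$
differ by at most three terms, so $|T-T_{jk}|\le3\delta$.

The event $\{Z_j=1,Z_k=0\}$ has probability $p$. Given this event, the other
treated units form a uniform sample of size $n_1-1$ from the other $n-2$ units.
The conditional law of $T$ is therefore the unconditional law of $c_j+T_{jk}$.
Because $\bm c$ is centered,
\[
T=\frac1n\sum_{j\ne k}(c_j-c_k)Z_j(1-Z_k),\qquad
\sigma^2=\frac pn\sum_{j<k}(c_j-c_k)^2 .
\]
Multiply the first equation by $f(T)$, take expectations, and pair $(j,k)$ with
$(k,j)$. For any function $f$, this gives
\begin{equation}\label{eq:swap}
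\E\{Tf(T)\}=\frac pn\sum_{j<k}(c_j-c_k)\,\E\{f(c_j+T_{jk})-f(c_k+T_{jk})\}.
\end{equation}
Taking $f(v)=1$ and $f(v)=v$ gives $\E T=0$ and $\E T^2=\sigma^2$.

Now take $f(v)=e^{\ii tv}$ with $0\le t\le1$, so that $|f''|\le t$. Every point
between $c_k+T_{jk}$ and $c_j+T_{jk}$ is within $4\delta$ of $T$. Hence the
difference in braces equals $(c_j-c_k)\{f'(T)+\theta_{jk}\}$ with
$|\theta_{jk}|\le4\delta t$. For $\varphi(t)=\E e^{\ii tT}$, we have
$\E\{Tf(T)\}=-\ii\varphi'(t)$ and $\E f'(T)=\ii t\varphi(t)$, so \eqref{eq:swap}
yields $|\varphi'(t)+\sigma^2t\varphi(t)|\le4\delta\sigma^2t$. Therefore
\[
|e^{\sigma^2/2}\varphi(1)-1|
=\Bigl|\int_0^1e^{\sigma^2t^2/2}\{\varphi'(t)+\sigma^2t\varphi(t)\}\,dt\Bigr|
\le4\delta\int_0^1\sigma^2t\,e^{\sigma^2t^2/2}\,dt
\le4\delta e^{\sigma^2/2}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm}]
First, we identify the coefficients. Let $\bm v_z$ be the centered vector of the
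$Y_i(z;\bm\beta_z)$, so that $m\bm u=r_0\bm v_1+r_1\bm v_0$. For any matrix
$\bm A$, expanding the squares gives
\begin{equation}\label{eq:neyman}
(n-1)\|\bm A\bm u\|^2=r_1^{-1}\|\bm A\bm v_1\|^2+r_0^{-1}\|\bm A\bm v_0\|^2
-\|\bm A(\bm v_1-\bm v_0)\|^2 .
\end{equation}
The choices $\bm A=\bm I_n$ and $\bm A=\bm P$ prove \eqref{eq:form1}.

By Proposition \ref{prop}, the map $\bm c\mapsto\bm c'\bm\xi$ preserves inner
products of centered vectors. By \eqref{eq:lin}, $\tilde{\bm\gamma}_\proj$ and
$R^2_\proj$ are thus the coefficient and the $R^2$ of the least squares fit of
$\bm P\bm y$ on $\bm P\bm W$. Pythagoras' theorem gives
\[
\|\bm P\bm u\|^2=\|\bm P\bm y\|^2(1-R^2_\proj)
+\|\bm P\bm W(\bm\gamma-\tilde{\bm\gamma}_\proj)\|^2 .
\]
Here $\|\bm P\bm y\|^2=V_{\tau\tau}R^2_{\tau,\bm x}$ and
$\bm W'\bm P\bm W=(r_1r_0)^{-1}\bm S^2_{\bm w\mid\bm x}$. This is the second
line of \eqref{eq:form2}. Replacing $\bm P$ by $\bm Q$ gives the first.

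Second, we choose coordinates. Take an orthonormal basis
$\bm q_1,\ldots,\bm q_K$ of $\col(\bm X)$ with
$\bm P\bm u=\|\bm P\bm u\|\bm q_1$. Then \eqref{eq:lin} and \eqref{eq:M} read
\begin{equation}\label{eq:coord}
n^{1/2}\{\hat\tau(\bm\beta)-\tau\}=\bm\xi'\bm Q\bm u+\|\bm P\bm u\|\,\bm\xi'\bm q_1,
\qquad M=\sum_{k=1}^K(\bm\xi'\bm q_k)^2 .
\end{equation}
By Condition \ref{con}(i)--(ii), $p$ has a positive limit. The Gram matrix of
$(\bm y,\bm X,\bm W)$ also converges, since $\bm y'\bm y=V_{\tau\tau}$ and its
other entries are combinations of the listed covariances. The block
$\bm X'\bm X$ has a nonsingular limit. Hence $\|\bm Q\bm u\|\to\lambda$ and
$\|\bm P\bm u\|\to\mu$ for some finite $\lambda$ and $\mu$. By Condition
\ref{con}(iii), $\|\bm u\|_\infty\to0$ and
\[
\sum_{k=1}^Kq_{ki}^2=P_{ii}=m^{-2}\bm x_i'(\bm X'\bm X)^{-1}\bm x_i\to0
\quad\text{uniformly in }i .
\]
So $\bm q_1,\ldots,\bm q_K$ and $\bm Q\bm u=\bm u-\|\bm P\bm u\|\bm q_1$ are
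orthogonal centered vectors whose largest entries tend to zero.

Third, we pass to the limit. For fixed $t_0,\ldots,t_K$, apply Proposition
\ref{prop} to $\bm c=t_0\bm Q\bm u+\sum_{k\ge1}t_k\bm q_k$. We have
$\|\bm c\|_\infty\to0$ and $\|\bm c\|^2\to\lambda^2t_0^2+\sum_{k\ge1}t_k^2$.
L\'evy's theorem then gives
\[
(\bm\xi'\bm Q\bm u,\ \bm\xi'\bm q_1,\ldots,\bm\xi'\bm q_K)
\Rightarrow(\lambda\varepsilon,\ D_1,\ldots,D_K).
\]
Since $\Pr(\|\bm D\|^2=a)=0$, the mapping theorem and \eqref{eq:coord} show
that, for every bounded continuous $g$,
\[
\E\bigl[g\bigl(n^{1/2}\{\hat\tau(\bm\beta)-\tau\}\bigr)\,1\{M\le a\}\bigr]
\to\E\bigl[g(\lambda\varepsilon+\mu D_1)\,1\{\|\bm D\|^2\le a\}\bigr].
\]
The case $g=1$ gives the limit of $\Pr(\mathcal M)$. Dividing by it, we see that
the left side of \eqref{eq:main} converges weakly to
$\lambda\varepsilon+\mu L_{K,a}$. So does the right side.
\end{proof}

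\section{Optimality}\label{app:opt}

\subsection{A lemma}

The following comparisons are known \citep{li2018,li2020}, and belong to the
theory of peakedness \citep{dj1988}. We give a direct proof.

\begin{lemma}\label{lem:peak}
For $\lambda,\mu\ge0$, the variable $\lambda\varepsilon+\mu L_{K,a}$ becomes no
more concentrated as either coefficient increases. Moreover,
$\lambda\varepsilon+\mu L_{K,a}\succeq(\lambda^2+\mu^2)^{1/2}\varepsilon$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:peak}]
Call a function radial if it is a nonincreasing function of $|v|$. If $U$ has a
radial density $f$, then $v\mapsto\Pr(|U+v|\le b)$ is radial: it is even, and
its derivative for $v>0$ is $f(v+b)-f(v-b)\le0$ almost everywhere. The same
conclusion is obvious if $U=0$.

The density of $L_{K,a}$ is proportional to $e^{-v^2/2}g(v)$, where
$g(v)=\Pr(v^2+\sum_{k\ge2}D_k^2\le a)$ is radial. Thus $\varepsilon$ and
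$L_{K,a}$ both have radial densities. Conditioning on each in turn proves the
first claim.

Next, $h(v)=\Pr(|\lambda\varepsilon+\mu v|\le b)$ is radial. For an independent
copy $D_1^*$ of $D_1$, we therefore have
$\{h(D_1)-h(D_1^*)\}\{g(D_1)-g(D_1^*)\}\ge0$. Taking expectations gives
$\E h(L_{K,a})=\E\{h(D_1)g(D_1)\}/\E g(D_1)\ge\E h(D_1)$, which is the second
claim.
\end{proof}

\subsection{Proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:opt}]
Part (a) follows from Theorem \ref{thm} and the second claim of Lemma
\ref{lem:peak}.

For (b), let $\bm A$ be an orthogonal projection that commutes with $\bm H$.
Then $\bm e'\bm A\bm W=\bm e'\bm A\bm H\bm W=\bm e'\bm H\bm A\bm W=\bm0$, so
\begin{equation}\label{eq:pyth}
\|\bm A\bm u\|^2=\|\bm A\bm e\|^2+\|\bm A\bm W(\bm\gamma-\tilde{\bm\gamma})\|^2 .
\end{equation}
Taking $\bm A=\bm P$ and $\bm A=\bm Q$ shows that $\tilde{\bm\gamma}$ minimizes
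both coefficients in \eqref{eq:main}. It is optimal by Lemma \ref{lem:peak}.

By \eqref{eq:neyman}, $\|\bm H\bm y\|^2=V_{\tau\tau}R^2_{\tau,\bm w}$, and hence
$\|\bm e\|^2=V_{\tau\tau}(1-R^2_{\tau,\bm w})$. If
$\col(\bm X)\subseteq\col(\bm W)$, then $\bm P\bm e=\bm0$ and
$\bm Q\bm e=\bm e$. If $\col(\bm W)\subseteq\col(\bm X)$, then
$\bm Q\bm e=\bm Q\bm y$ and
$\|\bm P\bm e\|^2=\|\bm P\bm y\|^2-\|\bm H\bm y\|^2$. These give the two stated
limits.
\end{proof}

\section{Estimated distributions}\label{app:est}

\subsection{A lemma}

\begin{lemma}\label{lem:lln}
Under ReM and Condition \ref{con}, the sample covariance matrix of
$(Y,\bm x,\bm w)$ in arm $z$ differs from the population covariance matrix of
$(Y(z),\bm x,\bm w)$ by $o_P(1)$. The mean $\bar{\bm w}_z$ of $\bm w$ in arm $z$
is $O_P(n^{-1/2})$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:lln}]
By Proposition \ref{prop}, under the CRE the arm-$z$ mean of any vector $\bm g$
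is unbiased for its population mean, with variance at most
$p\|\bm g\|^2/n_z^2$. If $\bm g$ is a centered coordinate of
$(Y(z),\bm x,\bm w)$, this bound is $O(n^{-1})$. If $\bm g$ is the entrywise
product of two such coordinates, then
$\|\bm g\|^2\le\|\bm g\|_\infty\|\bm g\|_1=o(n)\,O(n)$, and the bound is $o(1)$.
Chebyshev's inequality proves the claims under the CRE. They persist given
$\mathcal M$, because $\Pr(\mathcal M)$ has a positive limit.
\end{proof}

\subsection{Proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:est}]
First, Lemma \ref{lem:lln} lets us replace each $s$ by $S$ in $\hat V$ and
$\hat C$, at a cost of $o_P(1)$. This turns $\hat C$ into
$V_{\tau\tau}(\bm\beta)R^2_{\tau,\bm x}(\bm\beta)$ and $\hat V$ into
$V_{\tau\tau}(\bm\beta)+S^2_{\tau(\bm\beta)\setminus\bm w}$. Since
$\tau_i(\bm\beta)-\tau_i$ is linear in $\bm w_i$, the last term equals
$S^2_{\tau\setminus\bm w}$. Now (a) follows from \eqref{eq:form1}.

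Second, let $\lambda$, $\mu$ and $\nu^2$ be the limits of $\|\bm Q\bm u\|$,
$\|\bm P\bm u\|$ and $S^2_{\tau\setminus\bm w}$. Lemma \ref{lem:peak} gives
\[
\lambda\varepsilon+\mu L_{K,a}
\ \succeq\ (\lambda^2+\nu^2)^{1/2}\varepsilon+\mu L_{K,a}
\ \succeq\ (\lambda^2+\mu^2+\nu^2)^{1/2}\varepsilon .
\]
From left to right, these are the true limit and, by (a), the estimated limits
with and without knowledge of the design. The last is also the estimated limit
under the CRE. Optimality of $\tilde{\bm\gamma}$ follows from \eqref{eq:pyth},
with $\bm A=\bm I_n$ for the last distribution and $\bm A=\bm P,\bm Q$ for the
middle one, where $\col(\bm X)\subseteq\col(\bm W)$. At $\tilde{\bm\gamma}$,
both are the limit of $(\|\bm e\|^2+\nu^2)^{1/2}\varepsilon$. This proves (b).

Third, Lemma \ref{lem:lln} gives $\hat{\bm\beta}-\tilde{\bm\beta}=o_P(1)$ and
$\hat{\bm\tau}_{\bm w}=O_P(n^{-1/2})$. Thus
$\hat\tau(\hat{\bm\beta})-\hat\tau(\tilde{\bm\beta})=o_P(n^{-1/2})$. The
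estimators $\hat V$ and $\hat C$ are continuous functions of $\bm\beta$ and the
sample covariances near their limits, so they change by only $o_P(1)$.

Finally, we write Lin's estimator in terms of its weights, as is customary for
regression estimators in surveys \citep{sarndal1989}. A least squares
coefficient $\sum_i\ell_iY_i$ has Huber--White variance estimator
$\sum_i\ell_i^2\hat e_i^2$, where the $\hat e_i$ are the residuals. Lin's
regression fits the arms separately, and its coefficient of $Z$ is the
difference of the two intercepts. For unit $i$ in arm $z$, this gives
\[
\ell_i=\pm\frac{1-\eta_i}{n_z},\qquad
\eta_i=\frac{n_z}{n_z-1}\,\bar{\bm w}_z'(\bm s^2_{\bm w,z})^{-1}(\bm w_i-\bar{\bm w}_z),
\]
where $\bm s^2_{\bm w,z}$ is the sample covariance of $\bm w$ in that arm. By
Lemma \ref{lem:lln} and Condition \ref{con}(iii),
$\max_i|\eta_i|=O_P(n^{-1/2})\,o_P(n^{1/2})=o_P(1)$. Hence
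\[
\hat V_{\rm HW}=n\sum_{i=1}^n\ell_i^2\hat e_i^2
=\{1+o_P(1)\}\sum_{z=0,1}r_z^{-1}s^2_{Y(z;\hat{\bm\beta}_z)} .
\]
The normal equations give $\bm d_{\bm w}=\bm0$ at $\hat{\bm\beta}$, so the last
sum is $\hat V(\hat{\bm\beta})$, which is $O_P(1)$. This proves (c).
\end{proof}

\end{document}
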